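# Asymptotic expansion of a trained deep neural network

Claude

*Autonomous unpublished manuscript*

*Summary.* We consider a fully connected network of arbitrary fixed depth and width $n$, with a smooth activation and Gaussian initial weights. It is trained on the square loss by gradient flow or by (mini-batch) gradient descent. We prove that the law of its predictions has an Edgeworth expansion of every order in $1/n$. The expansion holds in total variation, uniformly in the training time, and includes the fully trained network. In particular, the distance to the Gaussian law given by the neural tangent kernel is $O(1/n)$, and we show that this rate is exact. The proof adapts Yoshida's calculus of exponents for multilinear forms with anticipative weights. Differentiation along a training direction lowers the exponent, and this reduces the whole trajectory, to any given accuracy, to finitely many functionals of the initial weights.

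## 1 Introduction

Let $x_1,\dots,x_M\in\mathbb R^d$, where $M=m+k$ and $m,k\ge1$. The first $m$ points are training inputs with labels $y\in\mathbb R^m$, and the other $k$ are test inputs. A network with $L\geq1$ hidden layers of width $n$ has the parameter $\theta=(U,W^2,\dots,W^L,a)$, where $U\in\mathbb R^{n\times d}$, $W^\ell\in\mathbb R^{n\times n}$ and $a\in\mathbb R^n$. Put $\bar W^\ell=n^{-1/2}W^\ell$. The output $f_\alpha(\theta)$ at $x_\alpha$ is defined by
$$
z^1_\alpha=Ux_\alpha,\qquad h^\ell_\alpha=\sigma(z^\ell_\alpha),\qquad z^{\ell+1}_\alpha=\bar W^{\ell+1}h^\ell_\alpha,\qquad f_\alpha=n^{-1/2}a\cdot h^L_\alpha . \tag{1.1}
$$
Functions and products of vectors are taken coordinatewise. The initial parameter $\theta_0$ has independent standard normal entries, so the gradient $D$ in $\theta$ is the Malliavin derivative.

Let $\eta\ge0$ be the step size. If $\eta>0$, the time set is $\mathbb T=\eta\mathbb Z_+$ and $\partial_t$ is the forward difference quotient. If $\eta=0$, then $\mathbb T=[0,\infty)$ and $\partial_t$ is the derivative. With the residual $r(\theta)=(f_\mu(\theta)-y_\mu)_{\mu\le m}$ and $r_t=r(\theta_t)$, all layers are trained by
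$$
\partial_t\theta_t=-\sum_{\mu=1}^m(b_tr_t)_\mu\,Df_\mu(\theta_t). \tag{1.2}
$$
Here $b_t$ is a deterministic diagonal matrix of zeros and ones, which selects the batch. For $\eta=0$ we take $b_t=I$. The flow then exists for all times, because $\int_0^t|\partial_s\theta_s|^2ds\le|r_0|^2/2$. We study the law of the predictions
$$
F_t=(f_\alpha(\theta_t))_{\alpha>m}\in\mathbb R^k,\qquad t\in\bar{\mathbb T}=\mathbb T\cup\{\infty\},
$$
where $F_\infty=\lim_{t\to\infty}F_t$ if the limit exists, and $F_\infty=0$ otherwise.

As $n\to\infty$, $F_t$ becomes Gaussian (Jacot, Gabriel and Hongler [9], Lee et al. [10]). Formal calculations by Dyer and Gur-Ari [4] and by Roberts, Yaida and Hanin [14] predict that the corrections form a series in $1/n$, even at the end of training. For $t=0$ the optimal rate and the Edgeworth expansion are known. Those results use that $F_0$ is conditionally Gaussian given the hidden layers, and training destroys this structure.

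For $t>0$, the best result we know is due to Agazzi, Mosig García and Trevisan [1]. It treats one hidden layer and gives the rate $(\log n/n)^{1/2}$ in the quadratic Wasserstein distance, for times growing at most polynomially in $n$. A coupling with the limiting linear model stops at the order $n^{-1/2}$, which is the size of the fluctuations of the tangent kernel, and it gives no information in total variation. To our knowledge, the true rate after training and the validity of the predicted expansion have remained open.

We settle both questions for smooth activations and every depth. Theorem 2.1 gives the expansion of every order in total variation, uniformly in $t\in\bar{\mathbb T}$. Theorem 2.2 shows that the exact rate of the Gaussian approximation is $1/n$.

The method comes from Yoshida's study [18] of Brownian variations with anticipative weights. There, a multilinear form in Gaussian variables has coefficients that depend on the same variables. It is estimated by duality and by counting the connected components of the resulting contractions. The estimate attaches an *exponent* to each member of a class of functionals. The class is stable under differentiation, and suitable projections $D_u=u\cdot D$ lower the exponent by $1/2$.

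A network has the same structure. The output $f_\alpha$ is the Skorohod integral of
$$
u_\alpha=(0,\dots,0,n^{-1/2}h^L_\alpha).
$$
Its derivatives are multilinear forms in the $W^\ell_{ij}$, with the anticipative weights $\sigma^{(j)}(z^\ell_{\alpha,i})$. The training (1.2) is generated by the projections along the vector fields $Df_\mu$. The theorems of [18] do not apply to these forms, so we prove the estimates we need.

Section 2 states the results. Section 3 introduces the exponent and studies the action of the operators on it. Section 4 derives a stochastic expansion of $F_t$ that is uniform in time. Sections 5 and 6 prove the main results. Section 7 proves the estimate on which the exponent rests, and it does not depend on Sections 4–6 or on the propositions of Section 3.

We close the introduction with further related work. At initialization, Hanin [7] computed the orders of the cumulants by conditioning layer by layer, and we use this device in Lemma 7.1. Optimal rates at initialization were obtained by Favaro et al. [5] and Trevisan [16]. For higher-order approximations there, see Celli [3] and Nica and Ortmann [12]. Power counting by connected components was proposed for network correlation functions in [4] and studied further by Aitken and Gur-Ari [2]. The iterated derivatives along the training directions form the neural tangent hierarchy of [4] and of Huang and Yau [8]. The latter proved that its truncations approximate the flow pathwise on time intervals of polynomial length, and Proposition 4.3 builds on this idea. The vectors of Section 3 are special tensor programs, for which moment bounds appear in Golikov and Yang [6]. The smallness of the Hessian of a wide network is due to Liu, Zhu and Belkin [11].

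## 2 Asymptotic expansion of $F_t$

### 2.1 Expansion for measurable functions

Write $\langle v\rangle=n^{-1}\sum_iv_i$ for $v\in\mathbb R^n$. Define $M\times M$ matrices by
$$
S^\ell_{\alpha\beta}=\langle h^\ell_\alpha h^\ell_\beta\rangle,\qquad S=S^L,\qquad K_{\alpha\beta}=Df_\alpha\cdot Df_\beta .
$$
The limit of $S^\ell(\theta_0)$ is given by the recursion
$$
\bar S^0_{\alpha\beta}=x_\alpha\cdot x_\beta,\qquad \bar S^\ell_{\alpha\beta}=E[\sigma(Z_\alpha)\sigma(Z_\beta)],\quad Z\sim N(0,\bar S^{\ell-1}),
$$
and we put $\bar S=\bar S^L$. The neural tangent kernel is $\Theta=\lim_nE[K(\theta_0)]$. The existence of this limit is well known and also follows from Theorem 7.2. Let
$$
\Theta^{\rm tr}=(\Theta_{\mu\nu})_{\mu,\nu\le m},\qquad \Theta^{\rm te}=(\Theta_{\alpha\mu})_{\alpha>m,\ \mu\le m}.
$$
We denote by $C^\infty_p$ the smooth functions all of whose derivatives grow at most polynomially. The following condition is assumed throughout.

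**[A]**

(i) $\sigma\in C_p^\infty(\mathbb R)$, and $\sigma$ is not a polynomial.

(ii) Any two of $x_1,\dots,x_M$ are linearly independent.

(iii) Either $\eta=0$, or $0<\eta<2/\|\Theta^{\rm tr}\|$ and there is an integer $T_0$ such that any $T_0$ consecutive batches together contain all training indices.

Condition (i) covers tanh, the sigmoid, softplus and GELU. Condition (ii) holds for distinct inputs once a constant coordinate is appended. Condition (iii) covers full-batch descent and training by epochs.

Let $\Phi_{t,s}$ solve $\partial_t\Phi_{t,s}=-\Theta^{\rm tr}b_t\Phi_{t,s}$ with $\Phi_{s,s}=I$, and put $\Phi_{\infty,s}=0$. By Lemma 4.1 below, $\Theta\ge\bar S>0$ and $\Phi_{t,s}$ decays exponentially. Set $\Pi=\Theta^{\rm te}(\Theta^{\rm tr})^{-1}$ and
$$
A_t=\big(-\Pi(I-\Phi_{t,0}),\ I_k\big),\qquad \bar F_t=\Pi(I-\Phi_{t,0})y,\qquad \Sigma_t=A_t\bar SA_t^\top . \tag{2.1}
$$
Since $|A_t^\top\xi|\ge|\xi|$, the matrices $\Sigma_t$ are bounded and uniformly positive definite. Let $\phi_t$ be the density of $N(\bar F_t,\Sigma_t)$.

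**Theorem 2.1.** *Under* [A] *there are real polynomials $P_{j,t}$ on $\mathbb R^k$ $(j\ge1,\ t\in\bar{\mathbb T})$, independent of $n$, such that for every $J\geq0$,*
$$
\sup_{t\in\bar{\mathbb T}}\ \sup_{|g|\le1}\ \bigg|E[g(F_t)]-\int_{\mathbb R^k} g(z)\Big\{1+\sum_{j=1}^Jn^{-j}P_{j,t}(-\partial_z)\Big\}\phi_t(z)\,dz\bigg|=O(n^{-J-1}).
$$
*The inner supremum is over measurable functions $g$. For each $j$, the degree and the coefficients of $P_{j,t}$ are bounded in $t$.*

The proof is in Section 5.

### 2.2 The exact rate of the Gaussian approximation

**Theorem 2.2.** *Suppose* [A], *and suppose that one of the following holds:*

(a) $k>m$;

(b) *$\sigma$ is odd and some test input is orthogonal to all training inputs.*

*Then there are constants $c,C>0$ such that, for all large $n$,*
$$
\frac cn\le d_{\rm TV}\big(F_t,\ N(\bar F_t,\Sigma_t)\big)\le\frac Cn\qquad\text{for all }t\in\bar{\mathbb T}.
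$$

The upper bound is the case $J=0$ of Theorem 2.1 and needs neither (a) nor (b). In the metric and the range of times considered in [1], we obtain the following.

**Corollary 2.3.** *Suppose* [A] *and $\eta=0$. For every $\beta>0$,*
$$
\sup_{t\le n^\beta}\mathcal W_2\big(F_t,\ N(\bar F_t,\Sigma_t)\big)=O(n^{-1}).
$$

Both statements are proved in Section 6.

**Remark 2.4.** The constants depend on $\sigma$, $L$, $\eta$, $T_0$ and the data, but not otherwise on the batches. Moreover, $\phi_\infty$ does not depend on the batches. So Theorem 2.1 at $t=\infty$ also holds for stochastic gradient descent with random reshuffling, with $P_{j,\infty}$ averaged over the shuffles. Non-smooth activations such as ReLU are not covered, nor are depths or sample sizes that grow with $n$.

## 3 Action of the operators $D_u$ and $D^j$

For random variables $X=X_n$, we write $X\prec n^e$ if $\|X\|_{L^p}=O(n^{e+\epsilon})$ for all $p<\infty$ and $\epsilon>0$. A polynomial in variables that are $\prec1$ is again $\prec1$. The symbol $O(n^{-\infty})$ means $O(n^{-N})$ for every $N$.

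A numerical sequence is called *expandable* if there are constants $c_0,c_1,\dots$ such that it equals $\sum_{j<N}c_jn^{-j}+O(n^{-N})$ for every $N$.

### 3.1 Exponent of a functional

Let $\mathcal V$ be the smallest class of maps $\theta\mapsto v(\theta)\in\mathbb R^n$, regarded as sequences in $n$, with the following two properties.

- It contains $\mathbf 1=(1,\dots,1)$, $a$, and all $\sigma^{(j)}(z^\ell_\alpha)$ with $j\ge0$.
- It is closed under linear combinations with constant coefficients, under coordinatewise products, and under the maps $v\mapsto\bar W^\ell v$, $v\mapsto(\bar W^\ell)^\top v$ and $v\mapsto\langle v\rangle\mathbf 1$.

The set $\mathcal S=\{\langle v\rangle:v\in\mathcal V\}$ is an algebra. Each of its elements is a polynomial in $a$ of degree bounded in $n$. We call it even or odd if it is so as a function of $a$.

Let $\mathcal L$ be the algebra of finite sums
$$
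B=\sum_{p\in\mathbb Z}n^{p/2}s_p,\qquad s_p\in\mathcal S\text{ of the same parity as }p .
$$
The *exponent* $e(B)$ is the largest $p/2$ that occurs. As in [18], it refers to a given representation.

Define $g^L_\alpha=a\,\sigma'(z^L_\alpha)$ and $g^\ell_\alpha=\sigma'(z^\ell_\alpha)\,(\bar W^{\ell+1})^\top g^{\ell+1}_\alpha$. These vectors belong to $\mathcal V$, and
$$
Df_\alpha=\Big(n^{-1/2}g^1_\alpha x_\alpha^\top,\ \ \big(n^{-1}g^\ell_\alpha(h^{\ell-1}_\alpha)^\top\big)_{2\le\ell\le L},\ \ n^{-1/2}h^L_\alpha\Big). \tag{3.1}
$$
Consequently,
$$
K_{\alpha\beta}=(x_\alpha\cdot x_\beta)\langle g^1_\alpha g^1_\beta\rangle+\sum_{\ell=2}^L\langle g^\ell_\alpha g^\ell_\beta\rangle S^{\ell-1}_{\alpha\beta}+S_{\alpha\beta}.
$$
Thus $K_{\alpha\beta}$ and $S_{\alpha\beta}$ belong to $\mathcal L$ with exponent $0$. The output $f_\alpha=n^{1/2}\langle ah^L_\alpha\rangle$ belongs to $\mathcal L$ with exponent $1/2$.

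By Theorem 7.2,
$$
E[s(\theta_0)]\ \text{ is expandable for every }s\in\mathcal S. \tag{3.2}
$$
We denote its limit by $\bar s$. If $s$ is odd, then $E[s(\theta_0)]=0$. Since $|v|_\infty^{2p}\le n\langle v^{2p}\rangle$ for every integer $p\geq1$, (3.2) gives
$$
|v(\theta_0)|_\infty\prec1\qquad(v\in\mathcal V). \tag{3.3}
$$

### 3.2 Operator $D_u$

We use two families of projections:
$$
\mathsf D_\alpha B=Df_\alpha\cdot DB,\qquad \mathsf d_\alpha B=u_\alpha\cdot DB .
$$
The first drives the training. The second appears when $f_\alpha$ is integrated by parts.

**Proposition 3.1.** *The operators $\mathsf D_\alpha$ and $\mathsf d_\alpha$ map $\mathcal L$ into itself and lower the exponent by at least $1/2$.*

*Proof.* By (3.1),
$$
\sqrt n\,\mathsf D_\alpha a=h^L_\alpha,\qquad \sqrt n\,\mathsf D_\alpha z^1_\beta=(x_\alpha\cdot x_\beta)g^1_\alpha,\qquad \sqrt n\,\mathsf D_\alpha\bar W^\ell=n^{-1}g^\ell_\alpha(h^{\ell-1}_\alpha)^\top .
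$$
The last matrix sends $v$ to $\langle h_\alpha^{\ell-1}v\rangle g^\ell_\alpha$, and its transpose sends $v$ to $\langle g^\ell_\alpha v\rangle h^{\ell-1}_\alpha$.

By the chain rule and induction on $\ell$, we get $\sqrt n\,\mathsf D_\alpha\sigma^{(j)}(z^\ell_\beta)\in\mathcal V$. The Leibniz rule then shows that $\sqrt n\,\mathsf D_\alpha$ preserves $\mathcal V$, and hence $\mathcal S$. The same holds for $\sqrt n\,\mathsf d_\alpha$, which sends $a$ to $h^L_\alpha$ and annihilates $U$ and the $W^\ell$.

Both operators reverse the parity. For $\mathsf d_\alpha$ this is clear. For $\mathsf D_\alpha$ it holds because $a\mapsto-a$ is an isometry that changes the sign of $f_\alpha$. ∎

### 3.3 Operator $D^j$

Let $\|D^jv\|$ denote the norm of $D^jv$ as a $j$-linear map between Euclidean spaces. Let $R\prec1$ be a random radius, and put $\mathbb B_R=\{\theta:|\theta-\theta_0|\le R\}$. A bound "on $\mathbb B_R$" refers to the supremum over this ball.

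**Proposition 3.2.** *The following bounds hold on $\mathbb B_R$.*

(i) *For $v\in\mathcal V$ and $j\ge1$: $|v|_\infty\prec1$ and $\|D^jv\|\prec1$.*

(ii) *For $s\in\mathcal S$ and $j\ge1$: $\|D^js\|\prec n^{-1/2}$ and $s-\bar s\prec n^{-1/2}$. In particular, $B\prec n^{e(B)}$ for $B\in\mathcal L$.*

(iii) *$f_\alpha\prec1$, $|Df_\alpha|\prec1$, and $\|D^jf_\alpha\|\prec n^{-1/2}$ for $j\ge2$.*

*Proof.* (i) The two bounds hold for $\mathbf 1$, $a$ and $z^1_\alpha$. They are preserved by linear combinations and by the orthogonal projection $v\mapsto\langle v\rangle\mathbf 1$. They are also preserved by products and by composition with a function in $C_p^\infty$. Indeed, in each term of the Leibniz rule or the chain rule, we estimate one differentiated factor in $|\cdot|$ and all other factors in $|\cdot|_\infty$, and use $|\cdot|_\infty\le|\cdot|$.

Now let $v\in\mathcal V$ satisfy the bounds. The standard estimate for the operator norm of a Gaussian matrix gives $\|\bar W^\ell\|\prec1$ on $\mathbb B_R$. Moreover,
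$$
\|D^j(\bar W^\ell v)\|\le\|\bar W^\ell\|\,\|D^jv\|+jn^{-1/2}\|D^{j-1}v\|\prec1,
$$
where for $j=1$ we use $n^{-1/2}|v|\le|v|_\infty$. Together with (3.3), this gives
$$
\sup_{\mathbb B_R}|\bar W^\ell v|_\infty\le|(\bar W^\ell v)(\theta_0)|_\infty+R\sup_{\mathbb B_R}\|D(\bar W^\ell v)\|\prec1 .
$$
The transpose is treated in the same way. These facts prove (i) for $\sigma^{(j)}(z^\ell_\alpha)$ by induction on $\ell$, and then for all of $\mathcal V$.

(ii) The first bound follows from $\|D^j\langle v\rangle\|\le n^{-1/2}\|D^jv\|$. The Gaussian Poincaré inequality states that $\|s-Es\|_{L^p}\le C_p\||Ds|\|_{L^p}$, with $C_p$ independent of the dimension [13]. With (3.2), it gives $s(\theta_0)-\bar s\prec n^{-1/2}$. The bound on $Ds$ extends this to $\mathbb B_R$.

(iii) The first two bounds follow from (ii), because $\langle ah^L_\alpha\rangle$ is odd. For the third, differentiate (3.1) $j-1$ times and apply (i). Each undifferentiated vector has Euclidean norm $\prec n^{1/2}$, and each differentiated one has norm $\prec1$. ∎

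Let $\mathcal B=\{B\in\mathcal L:e(B)\le0\}$, and let $\mathcal B^0$ consist of those $B\in\mathcal B$ for which $E[B(\theta_0)]\to0$. By (ii), $\mathcal B^0$ is an ideal of $\mathcal B$. It contains $K_{\alpha\beta}-\Theta_{\alpha\beta}$, $S_{\alpha\beta}-\bar S_{\alpha\beta}$, and every element of negative exponent. On $\mathbb B_R$ we have
$$
B\prec n^{-1/2}\quad\text{if }B\in\mathcal B^0,\qquad\qquad B\prec n^{-1}\quad\text{if }e(B)\le-\tfrac12 . \tag{3.4}
$$
The second bound holds because $s_{-1}$ is odd.

The next lemma is needed for positive step sizes.

**Lemma 3.3.** *For $B\in\mathcal L$, the function*
$$
(\theta,\tilde\theta)\mapsto D^jB(\tilde\theta)\big[Df_{\mu_1}(\theta),\dots,Df_{\mu_j}(\theta)\big]
$$
*is $\prec n^{e(B)-j/2}$ on $\mathbb B_R\times\mathbb B_R$. Its restriction to $\tilde\theta=\theta$ belongs to $\mathcal L$ and has exponent at most $e(B)-j/2$.*

*Proof.* Define a class $\mathcal V_2$ of functions of $(\theta,\tilde\theta)$ in the same way as $\mathcal V$, using the generators and the matrices of both parameters. The computation in Proposition 3.1 shows that $\sqrt n\,Df_\mu(\theta)\cdot D_{\tilde\theta}$ preserves $\mathcal V_2$. It also reverses the parity under $(a,\tilde a)\mapsto(-a,-\tilde a)$.

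The function in the statement is $n^{-j/2}$ times the result of applying $j$ such operators to $B(\tilde\theta)$. The restriction of any $v\in\mathcal V_2$ to the diagonal lies in $\mathcal V$, which proves the second assertion. It also gives $|v(\theta_0,\theta_0)|_\infty\prec1$. So the proof of Proposition 3.2 (i) applies to $\mathcal V_2$ on balls around $(\theta_0,\theta_0)$, and the first assertion follows. ∎

## 4 Stochastic expansion of the trained network

### 4.1 The linear part

**Lemma 4.1.** (i) *If $1\le\ell\le L$ and $Z\sim N(0,\bar S^{\ell-1})$, then the random variables $1,\sigma(Z_1),\dots,\sigma(Z_M)$ are linearly independent. In particular, $\Theta\ge\bar S>0$.*

(ii) *There are $C,\lambda>0$ such that $\|\Phi_{t,s}\|\le Ce^{-2\lambda(t-s)}$ for $s\le t$.*

*Proof.* (i) For $\ell=1$, suppose that $c_0+\sum_\beta c_\beta\sigma(w\cdot x_\beta)=0$ for all $w\in\mathbb R^d$. Fix $\alpha$. For each $\beta\ne\alpha$, differentiate in a direction that is orthogonal to $x_\beta$ but not to $x_\alpha$. This gives $c_\alpha\sigma^{(M-1)}\equiv0$, so $c_\alpha=0$.

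For $\ell\ge2$, the vector $Z$ has full support by induction, and it suffices that $\sigma$ is not constant. Finally, $K-S$ is a Gram matrix by (3.1), so $\Theta\geq\bar S$.

(ii) The case $\eta=0$ is clear. For $\eta>0$, put $Q=(\Theta^{\rm tr})^{1/2}$. Conjugation by $Q$ turns one step into $I-\eta Qb_tQ$, a symmetric matrix with spectrum in $(-1,1]$. It fixes $v$ if $b_tQv=0$, and strictly shortens $v$ otherwise. Hence a product of $T_0$ consecutive steps has norm less than one. There are only finitely many such products. ∎

Let $G(\theta)$ be the matrix with columns $Df_1,\dots,Df_m$. For a batch matrix $b$, define the $M\times m$ matrix
$$
\Delta_b(\theta)_{\alpha\mu}=\int_0^1Df_\alpha\big(\theta-\tau\eta\,G(\theta)\,b\,r(\theta)\big)\cdot Df_\mu(\theta)\,d\tau-\Theta_{\alpha\mu}.
$$
Then
$$
\|D^j\Delta_b\|\prec n^{-1/2}\quad\text{on }\mathbb B_R\qquad(j\ge0). \tag{4.1}
$$
Indeed, the map $\theta\mapsto\theta-\tau\eta Gbr$ sends $\mathbb B_R$ into a ball of radius $\prec1$, and its derivatives are $\prec1$. Each term of a derivative of the integrand contains a derivative of some $f_\beta$ of order at least two, so Proposition 3.2 (iii) applies. For $j=0$, the integrand differs from $K_{\alpha\mu}$ by a term $\prec n^{-1/2}$, and we use (3.4).

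Put $\rho_t=b_tr_t$ and $q_t=\Delta_{b_t}(\theta_t)\rho_t$, and split $q_t=(q_t^{\rm tr},q_t^{\rm te})\in\mathbb R^m\times\mathbb R^k$. By (1.2),
$$
\partial_tr_t=-\Theta^{\rm tr}\rho_t-q^{\rm tr}_t,\qquad \partial_tF_t=-\Theta^{\rm te}\rho_t-q^{\rm te}_t .
$$
For $\eta>0$, let $\int_0^t\cdot\,ds$ stand for $\eta\sum_{s\in\mathbb T,\,s<t}$. In both cases,
$$
r_t=\Phi_{t,0}r_0-\int_0^t\Phi_{t,s+\eta}\,q_s^{\rm tr}\,ds,\qquad \theta_t=\theta_0-\int_0^tG(\theta_s)\rho_s\,ds . \tag{4.2}
$$
Since $\partial_t(F_t-\Pi r_t)=\Pi q^{\rm tr}_t-q^{\rm te}_t$, we obtain
$$
F_t=\Lambda_t+\mathcal T_tq,\qquad \Lambda_t=\bar F_t+A_tf(\theta_0), \tag{4.3}
$$
where $f=(f_\alpha)_{\alpha\le M}$ and
$$
\mathcal T_tq=\int_0^t\big\{\Pi(I-\Phi_{t,s+\eta})q^{\rm tr}_s-q^{\rm te}_s\big\}ds .
$$
For the norm $\|q\|_*=\sup_se^{\lambda s}|q_s|$ we have $\sup_{t\in\bar{\mathbb T}}|\mathcal T_tq|\le C\|q\|_*$. If $\|q\|_*<\infty$, then $F_t$ converges and (4.3) also holds at $t=\infty$.

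### 4.2 Truncation and smoothness

From now on, a functional written without an argument is evaluated at $\theta_0$. Let $n\ge M$, and let $H$ be the $n\times M$ matrix with columns $n^{-1/2}h^L_\alpha$. Write $H=\mathsf OS^{1/2}$, where $\mathsf O$ has orthonormal columns and is a measurable function of the hidden weights $U,W^2,\dots,W^L$. Put
$$
w=\mathsf O^\top a,\qquad \theta^\perp=(U,W^2,\dots,W^L,\ a-\mathsf Ow).
$$
Then $w\sim N(0,I_M)$ is independent of $\theta^\perp$, and $f(\theta_0)=S^{1/2}w$. For fixed $\theta^\perp$, we regard the trajectory as a function of $w$.

Let $\mathbb B$ be the ball of radius $(\log n)^2$ around $\theta^\perp$. It lies in $\mathbb B_R$ for $R=(\log n)^2+|w|\prec1$. Therefore the variables
$$
\varepsilon_j=\max_b\,\sup_{\mathbb B}\big(\|D^j\Delta_b\|+\|D^{j+1}G\|\big)
$$
satisfy $\varepsilon_j\prec n^{-1/2}$. They depend only on $\theta^\perp$, and so does the event
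$$
\Omega_n=\Big\{\varepsilon_0+\varepsilon_1+\|S-\bar S\|+\sup_{\mathbb B}\|K-\Theta\|\le n^{-1/4}\Big\}.
$$
Take a smooth $\chi:\mathbb R^M\to[0,1]$ that is supported in the open unit ball and equals one near the origin. Our truncation functional is
$$
\psi_n=1_{\Omega_n}\,\chi(w/\log n).
$$
Markov's inequality and the Gaussian tail bound give
$$
E[1-\psi_n]=O(n^{-\infty}). \tag{4.4}
$$

**Lemma 4.2.** *Let $n$ be large. On $\Omega_n$ and for $|w|\le\log n$, the trajectory stays in $\mathbb B$, and*
$$
\|r\|_*+\sup_{t\in\bar{\mathbb T}}|F_t|\le C\log n,\qquad \sup_{t\in\bar{\mathbb T}}|\partial_w\mathcal T_tq|\le Cn^{-1/4}\log n .
$$
*Moreover, for every multi-index $\gamma$,*
$$
1_{\Omega_n}\sup_{|w|\le\log n}\ \sup_{t\in\bar{\mathbb T}}|\partial_w^\gamma F_t|\prec1 .
$$

*Proof.* On $\Omega_n$ we have $\sup_{\mathbb B}\|G\|\le C$ and $|r_0|\le C\log n$.

Suppose that $\theta_s\in\mathbb B$ for all $s<T$, where $T<\infty$, and restrict all suprema to times $t\le T$. The first equation in (4.2) gives
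$$
\|r\|_*\le C\log n+Cn^{-1/4}\|r\|_*,
$$
so $\|r\|_*\le C\log n$. The second equation then gives $|\theta_t-\theta^\perp|\le C\log n$ for $t\le T$. Hence the trajectory never leaves $\mathbb B$, and these bounds hold for all times. The bound on $F_t$ follows from (4.3).

For $\gamma\ne0$, let $\kappa_\gamma=\|\partial_w^\gamma r\|_*$ and $\nu_\gamma=\sup_t|\partial_w^\gamma\theta_t|$. We again restrict to $t\le T$, so that both are finite. Apply $\partial_w^\gamma$ to (4.2), and separate the terms in which all derivatives fall on a single $r_s$ or a single $\theta_s$. This gives
$$
\begin{aligned}
\kappa_\gamma&\le C+Cn^{-1/4}(\kappa_\gamma+\nu_\gamma\log n)+Q_\gamma,\\
\nu_\gamma&\le 1+C\kappa_\gamma+Cn^{-1/4}\nu_\gamma\log n+Q_\gamma .
\end{aligned}
$$
Here $C$ depends neither on $\gamma$ nor on $T$. The term $Q_\gamma$ vanishes if $|\gamma|=1$. In general it is a polynomial in $\log n$, the $\varepsilon_j$, and the $\kappa_{\gamma'},\nu_{\gamma'}$ with $|\gamma'|<|\gamma|$. Its coefficients do not depend on $T$, because every term of the differentiated integrands contains $r_s$ or a derivative of $r_s$, and hence a factor $e^{-\lambda s}$.

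For large $n$ we can absorb the terms containing $n^{-1/4}$, and we get $\kappa_\gamma+\nu_\gamma\le C(1+Q_\gamma)$. By induction, $\kappa_\gamma+\nu_\gamma$ is bounded by a polynomial in $\log n$ and the $\varepsilon_j$, uniformly in $T$ and $w$. For $|\gamma|=1$ it is bounded by a constant.

It follows that $\|\partial_w^\gamma q\|_*$ is bounded by such a polynomial too, and that $\|\partial_wq\|_*\le Cn^{-1/4}\log n$. Now use (4.3), with dominated convergence when $t=\infty$. ∎

### 4.3 Expansion uniformly in time

Let $\mathcal R$ be the algebra of polynomials in the training outputs $f_1,\dots,f_m$ with coefficients in $\mathcal B$. Let $\mathcal R^0$ be the ideal of those with coefficients in $\mathcal B^0$. Then $Z\prec1$ for $Z\in\mathcal R$, and $Z\prec n^{-1/2}$ for $Z\in\mathcal R^0$.

**Proposition 4.3.** *For every $N$ there is a finite sum $Y_t=\sum_ic_i(t)Z_i(\theta_0)$ such that*
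$$
1_{\{\psi_n>0\}}\sup_{t\in\bar{\mathbb T}}|F_t-\Lambda_t-Y_t|\prec n^{-N/2}.
$$
*Here $Z_i\in\mathcal R^0$, and the $c_i:\bar{\mathbb T}\to\mathbb R^k$ are bounded deterministic functions independent of $n$.*

*Proof.* We work on $\{\psi_n>0\}$. Write $O_\prec(n^e)$ for a process whose supremum in time, multiplied by the indicator of this event, is $\prec n^e$. Write $O_*(n^e)$ if the same holds for its norm $\|\cdot\|_*$.

We use three classes of finite sums $\sum_ic_i(t)Z_i(\theta_0)$ with deterministic coefficients independent of $n$:

- $\mathcal P^0$, where $Z_i\in\mathcal R^0$ and the $c_i$ are bounded;
- $\mathcal P_*$, where $Z_i\in\mathcal R$ and $\|c_i\|_*<\infty$;
- $\mathcal P^0_*$, where $Z_i\in\mathcal R^0$ and $\|c_i\|_*<\infty$.

Let $B\in\mathcal L$ and $N\ge0$. Taylor's formula and Lemmas 3.3 and 4.2 give
$$
\partial_tB(\theta_t)=\sum_{1\le|\gamma|\le N}B_\gamma(\theta_t)\,\rho_t^\gamma+O_*\big(n^{e(B)-(N+1)/2}\big), \tag{4.5}
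$$
where $B_\gamma\in\mathcal L$ and $e(B_\gamma)\le e(B)-|\gamma|/2$. The first-order coefficients are $-\mathsf D_\mu B$, and the others vanish if $\eta=0$.

We prove the following two statements by induction on $N$:

$(\mathrm a_N)$ $\ r_t\in\mathcal P_*+O_*(n^{-N/2})$;

$(\mathrm b_N)$ $\ B(\theta_t)\in\mathcal P^0+O_\prec(n^{e(B)-N/2})$ for every $B\in\mathcal B^0$.

For $N=0$ both hold with the zero approximation, by Lemma 4.2 and Proposition 3.2. Assume them for some $N$.

We first record a product rule. Suppose that $X_t=O_\prec(n^\beta)$, and that $X_t=\tilde X_t+O_\prec(n^{\beta-N/2})$ with $\tilde X\in\mathcal P^0$. Then, for $|\gamma|\ge1$,
$$
X_t\rho_t^\gamma\in\mathcal P^0_*+O_*(n^{\beta-N/2}). \tag{4.6}
$$
To see this, let $\tilde\rho\in\mathcal P_*$ be the approximation of $\rho$ given by $(\mathrm a_N)$, and write
$$
X\rho^\gamma-\tilde X\tilde\rho^\gamma=X(\rho^\gamma-\tilde\rho^\gamma)+(X-\tilde X)\tilde\rho^\gamma .
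$$

Let $B\in\mathcal B^0$. Each $B_\gamma$ in (4.5) has exponent at most $e(B)-1/2<0$, so it lies in $\mathcal B^0$. By $(\mathrm b_N)$, the rule (4.6) applies to $B_\gamma(\theta_t)$ with $\beta=e(B)-1/2$. Integrating (4.5) in time proves $(\mathrm b_{N+1})$.

Next apply (4.5) to $f_\alpha$, with $N+1$ in place of $N$. Since $e(f_\alpha)=1/2$ and $\mathsf D_\mu f_\alpha=K_{\alpha\mu}$, we get
$$
(q_t)_\alpha=\sum_\mu\big(K_{\alpha\mu}(\theta_t)-\Theta_{\alpha\mu}\big)(\rho_t)_\mu-\sum_{2\le|\gamma|\le N+1}(f_\alpha)_\gamma(\theta_t)\,\rho_t^\gamma+O_*(n^{-(N+1)/2}).
$$
All coefficients here belong to $\mathcal B^0$. By (3.4) and $(\mathrm b_{N+1})$, the rule (4.6) applies to them with $\beta=-1/2$. Hence
$$
q_t\in\mathcal P^0_*+O_*(n^{-(N+1)/2}). \tag{4.7}
$$
By Lemma 4.1 (ii), the integral operator in the first equation of (4.2) is bounded for $\|\cdot\|_*$. So (4.7) implies $(\mathrm a_{N+1})$, and the induction is complete.

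The proposition follows by inserting (4.7) into (4.3). ∎

## 5 Proof of Theorem 2.1

### 5.1 The characteristic function

For $\zeta\in\mathbb R^M$, put $\mathsf d_\zeta=\sum_\alpha\zeta_\alpha\mathsf d_\alpha$.

**Lemma 5.1.** *Let $Z\in\mathcal R$ and $N\ge1$. There are real polynomials $Q_j$ and a number $\kappa$ such that, uniformly in $\zeta$,*
$$
E\big[e^{i\zeta\cdot f}Z\big]=e^{-\zeta^\top\bar S\zeta/2}\sum_{j<N}n^{-j}Q_j(i\zeta)+O\big(n^{-N}(1+|\zeta|)^\kappa\big).
$$
*If $Z=1$, then $Q_0=1$. If $Z\in\mathcal R^0$, then $Q_0=0$.*

*Proof.* First, $E[Z]$ is expandable for every $Z\in\mathcal R$. Indeed, $Z=\sum_pn^{p/2}s_p$ belongs to $\mathcal L$, and the terms with odd $p$ have mean zero. So by (3.2), $E[Z]$ has an expansion in integer powers of $n$. No positive power occurs, since $Z\prec1$.

Next, $Z$ is a polynomial in $a$, and $\zeta\cdot f=a\cdot H\zeta$. Integration in $a$, with the shift $a\mapsto a+iH\zeta$, gives
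$$
E\big[e^{i\zeta\cdot f}Z\big]=E\Big[e^{-\zeta^\top S\zeta/2}\sum_{j\ge0}\frac{(i\mathsf d_\zeta)^jZ}{j!}\Big].
$$
The number of nonzero terms is bounded in $n$. By Proposition 3.1 and the identity $\mathsf d_\alpha f_\mu=S_{\alpha\mu}$, the sum is a polynomial in $i\zeta$ with coefficients in $\mathcal R$.

Expand the exponential around $\bar S$ up to degree $2N+1$. Since $S$ and $\bar S$ are nonnegative, the remainder is at most $(|\zeta|^2\|S-\bar S\|)^{2N+2}$. By (3.4), it contributes $O(n^{-N}(1+|\zeta|)^\kappa)$. What remains is $e^{-\zeta^\top\bar S\zeta/2}$ times a polynomial in $i\zeta$ whose coefficients are expectations of elements of $\mathcal R$. These are expandable, which proves the formula. The statements about $Q_0$ follow by letting $n\to\infty$. ∎

Let $\varphi_{n,t}(\xi)=E[\psi_ne^{i\xi\cdot F_t}]$. Fix $N$, and take $Y_t$ from Proposition 4.3 with accuracy $n^{-N-1}$. Using (4.4) and $\sup_t|Y_t|\prec n^{-1/2}$, we obtain, with $\zeta=A_t^\top\xi$,
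$$
\varphi_{n,t}(\xi)=e^{i\xi\cdot\bar F_t}\sum_{j=0}^{2N+1}\frac1{j!}E\big[e^{i\zeta\cdot f}(i\xi\cdot Y_t)^j\big]+O\big(n^{-N}(1+|\xi|)^{2N+2}\big).
$$
The powers of $Y_t$ are combinations of finitely many fixed elements of $\mathcal R$, with coefficients bounded in $t$. For $j\geq1$ these elements lie in $\mathcal R^0$. Lemma 5.1 therefore gives, uniformly in $t\in\bar{\mathbb T}$ and $\xi\in\mathbb R^k$,
$$
\varphi_{n,t}(\xi)=e^{i\xi\cdot\bar F_t-\xi^\top\Sigma_t\xi/2}\Big\{1+\sum_{1\le j<N}n^{-j}P_{j,t}(i\xi)\Big\}+O\big(n^{-N}(1+|\xi|)^{\kappa}\big), \tag{5.1}
$$
where $\kappa$ depends on $N$. The $P_{j,t}$ are real polynomials whose degrees and coefficients are bounded in $t$. By uniqueness of asymptotic expansions, they do not depend on $N$.

### 5.2 Non-degeneracy

Let $\phi$ be the standard normal density on $\mathbb R^M$. Since $w$ is independent of $\theta^\perp$,
$$
\varphi_{n,t}(\xi)=E\Big[1_{\Omega_n}\int_{\mathbb R^M}e^{i\xi\cdot F_t(w)}\,\chi(w/\log n)\,\phi(w)\,dw\Big].
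$$
On $\Omega_n$, for $|w|\le\log n$ and large $n$, formula (4.3) and Lemma 4.2 give
$$
|\partial_w(\xi\cdot F_t)|\ge|S^{1/2}A_t^\top\xi|-Cn^{-1/4}(\log n)|\xi|\ge c|\xi| .
$$
Integrate by parts $j$ times along the vector field $\partial_w(\xi\cdot F_t)/|\partial_w(\xi\cdot F_t)|^2$. The inner integral is then bounded by $|\xi|^{-j}$ times a polynomial in the suprema of $|\partial_w^\gamma F_t|$, $1\le|\gamma|\le j+1$. By Lemma 4.2, the expectation of this polynomial on $\Omega_n$ is $O(n)$. Thus
$$
\sup_{t\in\bar{\mathbb T}}|\varphi_{n,t}(\xi)|\le C_j\,n\,|\xi|^{-j}\qquad(j\ge1). \tag{5.2}
$$

### 5.3 Fourier inversion

Take $N=J+3$. By (5.2), the measure $E[\psi_n1_{\{F_t\in dz\}}]$ has a continuous density $p_{n,t}$. Let
$$
\tilde p_{n,t}=\Big\{1+\sum_{1\le j<N}n^{-j}P_{j,t}(-\partial_z)\Big\}\phi_t .
$$
Its Fourier transform is the main term of (5.1).

Use (5.1) for $|\xi|\le n^{1/(\kappa+k)}$, and (5.2) with large $j$ elsewhere. Since $\Sigma_t$ is uniformly positive definite, Fourier inversion gives
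$$
\sup_{t,z}|p_{n,t}(z)-\tilde p_{n,t}(z)|=O(n^{-J-2}).
$$
Outside the ball $|z|\le(\log n)^2$, the density $p_{n,t}$ vanishes by Lemma 4.2, and the integral of $|\tilde p_{n,t}|$ is $O(n^{-\infty})$. Therefore
$$
\sup_t\|p_{n,t}-\tilde p_{n,t}\|_{L^1}=O\big(n^{-J-2}(\log n)^{2k}\big).
$$
By (4.4), removing $\psi_n$ costs $O(n^{-\infty})$ in total variation. Removing the terms $j=J+1$ and $j=J+2$ from $\tilde p_{n,t}$ costs $O(n^{-J-1})$. This proves Theorem 2.1. ∎

## 6 Proofs for Section 2.2

Put $\pi_t=P_{1,t}(-\partial_z)\phi_t$. Then $\pi_t/\phi_t$ is a polynomial whose degree and coefficients are bounded in $t$, and $\int\pi_t=0$.

### 6.1 Proof of Theorem 2.2

By Theorem 2.1, the total variation distance equals $(2n)^{-1}\|\pi_t\|_{L^1}+O(n^{-2})$, uniformly in $t$. We must show that $\inf_t\|\pi_t\|_{L^1}>0$. We do so by finding a direction in which training does not change the leading term of the fourth Hermite moment.

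**Choice of the direction.** Fix $t$. There is a unit vector $\xi\in\mathbb R^k$ such that $\zeta=A_t^\top\xi$ satisfies
$$
(\bar S\zeta)_\mu=0\qquad(\mu=1,\dots,m). \tag{6.1}
$$
In case (a), these are $m$ homogeneous linear equations in $k>m$ unknowns.

In case (b), let $x_\alpha$ be the orthogonal test input. Composing $U$ with the reflection along $x_\alpha$ is an isometry of the parameter space. It changes the signs of $h^L_\alpha$ and $f_\alpha$, and fixes $h^L_\mu$ and $f_\mu$ for $\mu\le m$. Hence $\bar S_{\alpha\mu}=\Theta_{\alpha\mu}=0$ for $\mu\le m$, and the coordinate vector of $\alpha$ satisfies (6.1).

**The effect of training.** Take $Y_t$ from Proposition 4.3 with $N=4$, and put
$$
X=\zeta\cdot f,\qquad Y=\xi\cdot Y_t,\qquad V=\zeta^\top S\zeta,\qquad v=\zeta^\top\bar S\zeta,\qquad \mathsf d=\mathsf d_\zeta .
$$
By (6.1), $\mathsf df_\mu=(S\zeta)_\mu\prec n^{-1/2}$ for $\mu\le m$, and $\mathsf d^2f_\mu=0$. For $B\in\mathcal B^0$, Proposition 3.1 and (3.4) give $B\prec n^{-1/2}$, $\mathsf dB\prec n^{-1}$ and $\mathsf d^jB\prec n^{-j/2}$. Since $Y\in\mathcal R^0$, the Leibniz rule yields
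$$
Y\prec n^{-1/2},\qquad \mathsf dY\prec n^{-1},\qquad \mathsf d^2Y\prec n^{-1},\qquad \mathsf d^3Y\prec n^{-3/2}. \tag{6.2}
$$

Let $\mathsf H_j$ be the monic Hermite polynomials for the variance $v$. Given the hidden weights, $X$ is centered Gaussian with variance $V$. Integration by parts in $a$ gives
$$
\begin{aligned}
E[\mathsf H_3(X)Y]&=E[\mathsf d^3Y]+3E[(V-v)\,\mathsf dY],\\
E[\mathsf H_2(X)Y^2]&=E[\mathsf d^2(Y^2)]+E[(V-v)Y^2].
\end{aligned}
$$
Both are $o(1/n)$, by (6.2) and $V-v\prec n^{-1/2}$. We have
$$
\mathsf H_4(X+Y)=\mathsf H_4(X)+4\mathsf H_3(X)Y+6\mathsf H_2(X)Y^2+4XY^3+Y^4
$$
and $E[\mathsf H_4(X)]=3E[(V-v)^2]$. Hence
$$
E[\mathsf H_4(X+Y)]=3E[(V-v)^2]+o(1/n). \tag{6.3}
$$

**Positivity.** Given the layers below $L$, the variable $V$ is an average of $n$ independent copies of $(\sum_\alpha\zeta_\alpha\sigma(z^L_{\alpha,1}))^2$. Bound $E[(V-v)^2]$ from below by the mean of the conditional variance. Since $S^{L-1}\to\bar S^{L-1}$ in probability (with $S^0=\bar S^0$), Fatou's lemma gives
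$$
\liminf_{n\to\infty}nE[(V-v)^2]\ge\tau(\zeta):=\operatorname{Var}\Big[\Big(\sum_\alpha\zeta_\alpha\sigma(Z_\alpha)\Big)^2\Big],\qquad Z\sim N(0,\bar S^{L-1}).
$$
If $\tau(\zeta)=0$, then the continuous function $\sum_\alpha\zeta_\alpha\sigma(z_\alpha)$ has constant square on the support of $Z$. This support is connected, so the function is constant there, and $\zeta=0$ by Lemma 4.1 (i). The function $\tau$ is continuous and homogeneous of degree four, and $|\zeta|\ge1$. Hence $\tau(\zeta)\ge\tau_0$ for a constant $\tau_0>0$ independent of $t$.

**Conclusion.** Let $g(z)=\mathsf H_4(\xi\cdot(z-\bar F_t))$, so that $\int g\phi_t=0$. Theorem 2.1 with $J=5$ gives
$$
E\big[g(F_t)1_{\{|F_t|\le n\}}\big]=n^{-1}\int g\,\pi_t+O(n^{-2}).
$$
By Proposition 4.3, Lemma 4.2 and (4.4), the left side equals $E[\mathsf H_4(X+Y)]+o(1/n)$. So (6.3) gives $\int g\pi_t\ge3\tau_0$.

The integral $\int g^2|\pi_t|$ is bounded in $t$. By the Cauchy–Schwarz inequality, $9\tau_0^2\le C\|\pi_t\|_{L^1}$ for all $t$. ∎

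### 6.2 Proof of Corollary 2.3

For the gradient flow, $|\theta_t|\le|\theta_0|+\sqrt t\,|r_0|$. Also $|f(\theta)|\le C(n+|\theta|)^C$. So $\|F_t\|_{L^4}$ is bounded by a power of $n$ for $t\le n^\beta$.

By Lemma 4.2 and (4.4), $P(|F_t|>n)=O(n^{-\infty})$. It follows that $E[|F_t|^21_{\{|F_t|>n\}}]=O(n^{-\infty})$.

Let $\nu_{n,t}$ be the probability measure whose density is proportional to $(\phi_t+n^{-1}\pi_t)_+$. For large $n$, the function $\phi_t+n^{-1}\pi_t$ can be negative only where $|z|\ge n^c$, for some $c>0$. Hence Theorem 2.1 with $J=3$ gives
$$
\int|z|^2\,d\big|\mathrm{Law}(F_t)-\nu_{n,t}\big|=O(n^{-2}).
$$
For any two probability measures, $\mathcal W_2^2(\mu,\nu)\le2\int|z|^2d|\mu-\nu|$, as one sees by leaving their common part in place. So $\mathcal W_2(F_t,\nu_{n,t})=O(1/n)$.

The $\chi^2$-divergence of $\nu_{n,t}$ from $N(\bar F_t,\Sigma_t)$ is $O(n^{-2})$, and it dominates the relative entropy. By Talagrand's inequality [15], the squared $\mathcal W_2$-distance to $N(\bar F_t,\Sigma_t)$ is at most $2\|\Sigma_t\|$ times the relative entropy. The triangle inequality completes the proof. ∎

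## 7 Estimate of a multilinear form with anticipative weights

In this section all functionals are evaluated at $\theta_0$, and only the condition $\sigma\in C_p^\infty$ is used.

### 7.1 Products of weights

**Lemma 7.1.** *Let $Z$ be a product of finitely many factors $a_i$ and $\sigma^{(j)}(z^\ell_{\alpha,i})$ whose indices do not depend on $n$. Then $E[Z]$ is expandable.*

*Proof.* Put $S^0=\bar S^0$. Given the layers below $\ell$, the vectors $(z^\ell_{\alpha,i})_{\alpha\le M}$, $i=1,\dots,n$, are independent with law $N(0,S^{\ell-1})$.

For $\varphi\in C_p^\infty(\mathbb R^M)$, let $\Psi_\varphi(Q)$ be the mean of $\varphi$ under $N(0,Q)$. Along any segment of nonnegative matrices, Gaussian interpolation gives
$$
\frac d{d\tau}\Psi_\varphi(Q+\tau Q')=\frac12\sum_{\alpha,\beta}Q'_{\alpha\beta}\,\Psi_{\partial_\alpha\partial_\beta\varphi}(Q+\tau Q').
$$
Therefore, for every $N$, the function $\Psi_\varphi(Q)$ agrees with a polynomial of degree less than $N$ up to an error $C\|Q-\bar S^{\ell-1}\|^N(1+\|Q\|)^C$.

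Use this with $N=1$, together with the Marcinkiewicz–Zygmund inequality for the conditionally independent summands of $S^\ell$. Induction on $\ell$ shows that $z^\ell_{\alpha,i}=O(1)$ and $S^\ell-\bar S^\ell=O(n^{-1/2})$ in every $L^p$.

The factors $a_i$ are independent of the others and can be integrated out. We then argue by induction on the highest layer $\ell$ that occurs in $Z$. Conditioning replaces the factors of layer $\ell$ by a product of functions $\Psi_\varphi(S^{\ell-1})$. For $\ell=1$ this product is a constant.

For $\ell\ge2$, replace the product by a polynomial in the entries of $S^{\ell-1}$, at a cost $O(n^{-N/2})$. Write each entry as an average over a neuron index. Group the index tuples according to their coincidences with each other and with the fixed indices. The law of the network is invariant under a simultaneous relabelling of the neurons in all layers. So we obtain a finite sum of expectations of the original type, with highest layer below $\ell$ and with coefficients polynomial in $1/n$. These are expandable, and $N$ is arbitrary. ∎

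### 7.2 Duality and connected components

Let $\Gamma$ be a finite directed multigraph with vertex set $\mathsf V$, in which loops are allowed. Each edge is either *contracted* or *open*, and an open edge carries a label $\ell\in\{2,\dots,L\}$. Each vertex $p$ carries a weight $\omega_p\in\mathbb R^n$. It is a finite, possibly empty, coordinatewise product of the vectors $a$ and $\sigma^{(j)}(z^\ell_\alpha)$. Define
$$
I_\Gamma=n^{-\#\{\text{contracted edges}\}}\sum_{\iota:\mathsf V\to\{1,\dots,n\}}\ \prod_{p\in\mathsf V}(\omega_p)_{\iota(p)}\prod_{\substack{(p,q)\text{ open}\\ \text{with label }\ell}}\bar W^\ell_{\iota(p)\iota(q)} .
$$
The weights depend on the same matrices as the edges. Let $c(\Gamma)$ be the number of connected components of $\Gamma$, with both kinds of edges counted and directions ignored.

**Theorem 7.2.** *For every $\Gamma$, the sequence $n^{-c(\Gamma)}E[I_\Gamma]$ is expandable. Consequently, $E[s]$ is expandable for every $s\in\mathcal S$.*

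*Proof.* Let $N_\ell$ be the number of open edges with label $\ell$. We use induction on $(N_2,\dots,N_L)$ in the lexicographic order, which is a well-order.

Suppose first that there is no open edge. Then
$$
I_\Gamma=n^{|\mathsf V|-\#\{\text{edges}\}}\prod_{p\in\mathsf V}\langle\omega_p\rangle .
$$
A connected graph has at most one more vertex than it has edges, so $|\mathsf V|-\#\{\text{edges}\}\le c(\Gamma)$. Moreover, $E\prod_p\langle\omega_p\rangle$ is expandable. This follows from Lemma 7.1 after grouping the index tuples by their coincidences. So the assertion holds in this case.

Now let $(p,q)$ be an open edge with label $\ell$. In each summand of $I_\Gamma$, apply the duality formula
$$
E\big[\bar W^\ell_{ij}\,Z\big]=n^{-1/2}E\big[\partial Z/\partial W^\ell_{ij}\big],\qquad i=\iota(p),\quad j=\iota(q).
$$
The derivative can fall on two kinds of factors.

1. *Another open edge $(p',q')$ with label $\ell$.* This gives $n^{-1}1_{\{\iota(p')=i,\ \iota(q')=j\}}$. We identify $p'$ with $p$ and $q'$ with $q$, and replace the two edges by one contracted edge.

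2. *A factor $\sigma^{(\nu)}(z^{\ell'}_\alpha)$ of the weight at a vertex $p'$, where $\ell'\ge\ell$.* The factor becomes $\sigma^{(\nu+1)}(z^{\ell'}_\alpha)$ and is multiplied by
$$
n^{-1}\Big[\bar W^{\ell'}\operatorname{diag}\sigma'(z_\alpha^{\ell'-1})\cdots\bar W^{\ell+1}\operatorname{diag}\sigma'(z^\ell_\alpha)\Big]_{\iota(p')\,i}\ \sigma(z^{\ell-1}_{\alpha,j}),
$$
where the bracket is the identity matrix if $\ell'=\ell$. The edge $(p,q)$ becomes contracted. If $\ell'=\ell$, we identify $p'$ with $p$. Otherwise we add a path of open edges from $p'$ to $p$, all with labels larger than $\ell$. The new factors $\sigma$ and $\sigma'$ are absorbed into the vertex weights.

In neither case does the number of components increase. In both cases $N_\ell$ decreases, while $N_2,\dots,N_{\ell-1}$ are unchanged. Thus
$$
E[I_\Gamma]=\sum_{\Gamma'}E[I_{\Gamma'}]
$$
for a finite list of graphs that does not depend on $n$. Each $\Gamma'$ precedes $\Gamma$ in the order and satisfies $c(\Gamma')\le c(\Gamma)$. This proves the first assertion.

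For the second, call a graph rooted if one vertex $o$ is distinguished. Associate with it the vector whose $i$-th coordinate is $n^{1-c(\Gamma)}$ times the part of $I_\Gamma$ with $\iota(o)=i$. The generators of $\mathcal V$ are the vectors of one-vertex graphs. The operations defining $\mathcal V$ act as follows:

- a coordinatewise product glues two graphs at their roots;
- multiplication by $\bar W^\ell$ or its transpose attaches a new root by an open edge;
- the map $v\mapsto\langle v\rangle\mathbf 1$ adds a new isolated root.

Hence every $v\in\mathcal V$ is a linear combination of such vectors with constant coefficients. So every $s\in\mathcal S$ is a linear combination of terms $n^{-c(\Gamma)}I_\Gamma$. ∎
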